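\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbf A}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}

\title[Weak approximation in linearly many variables]{Weak approximation for smooth hypersurfaces in linearly many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any number field and for any $d\geq 3$, we construct a nonsingular form $f$ of degree $d$ in $4d+O(\sqrt d)$ variables such that, for every polynomial $g$ in other variables, the smooth locus of $f=g$ satisfies weak approximation. Over a totally imaginary field, $2d+O(\sqrt d)$ variables suffice. Hence the least dimension from which smooth hypersurfaces of degree $d$ with weak approximation exist is at most linear in $d$.
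\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a global field and $X$ a smooth $k$-variety. Given a set $S$ of places of $k$, one says that $X$ satisfies \emph{weak approximation off $S$} if $X(k)$ is dense in $\prod_{v\in T}X(k_v)$ for every finite set $T$ of places disjoint from $S$. When $S$ is empty, one speaks of \emph{weak approximation}.

Suppose that $k$ is a number field. A conjecture of Colliot-Th\'el\`ene \cite{CT}, \cite[Appendix A]{PV} predicts that a smooth hypersurface of degree $d$ in $\PP^n_k$ satisfies weak approximation whenever $n\geq \max(d,4)$. For $d>n+1$, Lang's conjecture predicts that the rational points are not Zariski dense. The expected threshold is thus linear in $d$.

Known results are far from this threshold. The theorems of Birch \cite{Bi} and Skinner \cite{Sk} apply when $n\geq (d-1)2^d$. For diagonal forms over $\Q$, the circle method requires about $d\log d$ variables \cite{W,BW}. It succeeds with about $2d$ variables for sums of norm forms \cite{BDL,SS}, but the corresponding hypersurfaces are very singular. Br\"udern and Dietmann \cite{BD}, and Browning, Le Boudec and Sawin \cite{BLS}, prove the Hasse principle in linear ranges for almost all members of a family. These statements on average do not give weak approximation for any one hypersurface.

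Nor does rationality supply examples. No smooth hypersurface of degree at least $4$ is known to be retract rational, and very general ones of dimension at least $3$ are not \cite{H,BBPZ}. Fiammengo and L\"uders \cite[Thm.~1.7]{FL} recently obtained a decomposition of the diagonal for Fermat hypersurfaces of prime degree $d$ in $\PP^n$ with $n\geq 2d-3$, but this concerns zero-cycles rather than points.

\medskip

In this note we prove the following. \emph{Let $k$ be a number field and $d\geq 3$. For every $n\geq 4d+8\sqrt d+60$, there is a smooth hypersurface of degree $d$ in $\PP^n_k$ which has rational points and satisfies weak approximation. If $k$ is totally imaginary, this holds for every $n\geq 2d+8\sqrt d+60$.}

\medskip

To our knowledge, no sequence of examples with $n=o(d\log d)$ was known. We do not reach the conjectured range $n\geq d$, and our hypersurfaces are special. Their equations are $f=g$, where $f$ is a fixed form and $g$ is an arbitrary nonsingular form in separate variables.

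The proof does not use the circle method. Rational points are obtained as residual intersections with highly tangent lines, a device familiar from unirationality constructions \cite{Se,Ch}. As in the fibration method \cite{Sko}, one must then lift local points. The main task is to choose $f$ so that this is possible at every place.

\section{Preliminaries}

The first lemma is a standard consequence of the implicit function theorem and of weak approximation on affine space.

\begin{lem}\label{standard}
Let $k$ be a global field.

(i) Let $W$ be a $k$-scheme of finite type, smooth of dimension $r$ at a point $P\in W(k_v)$. If $E\subset W$ is closed of dimension less than $r$, then $P$ is a limit of points of $W(k_v)\setminus E(k_v)$.

(ii) A smooth, integral, $k$-rational variety satisfies weak approximation.
\end{lem}

A common zero of forms $h_1,\dots,h_r$ is called \emph{nonsingular} if their differentials at that point are linearly independent, and \emph{singular} otherwise.

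\begin{prop}\label{LW}
Let $h_1,\dots,h_r$ be forms of positive degrees in $M$ variables over a field $K$. Assume that $t=M-1-r\geq 2$, and that the locus of singular zeros in $\PP^{M-1}_{\overline K}$ has dimension at most $t-2$. Then the $h_i$ define a geometrically integral variety of dimension $t$. They have a nonsingular zero over $K$ if $K$ is algebraically closed, or if $K$ is finite of cardinality larger than a bound depending only on $M$ and the degrees.
\end{prop}

Indeed, each component of the zero scheme has dimension at least $t$, so it contains nonsingular zeros and has dimension $t$. The scheme is thus a complete intersection which is smooth in codimension one. It is geometrically normal and geometrically connected. For finite fields one applies the estimates of Lang and Weil \cite{LW}.

The next statement is a qualitative form of Ekedahl's sieve \cite{E}. We include the usual argument by restriction to a line.

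\begin{prop}\label{sieve}
Let $k$ be a global field, $S$ a nonempty finite set of places containing the archimedean ones, and $O$ the ring of $S$-integers. Let $Z\subset \PP^N_O$ be a closed subset such that $Z_k$ has codimension at least $2$ in $\PP^N_k$. For each place $v$, let $\Omega_v\subset \PP^N(k_v)$ be a nonempty open set. Assume that, for $v\notin S$, it contains every point whose reduction lies outside $Z$. Then the points of $\PP^N(k)$ which belong to all the $\Omega_v$ are Zariski dense.
\end{prop}

\begin{proof}
Let $U\subset\PP^N_k$ be a nonempty open set disjoint from $Z_k$. Choose $P\in U(k)$ lying in $\Omega_v$ for all $v\in S$. Let $T$ be the finite set of places $v\notin S$ at which $P$ reduces into $Z$.

The lines joining $P$ to $Z_k$ sweep out a proper closed subset. Choose a $k$-point $Q\neq P$ outside this subset, lying in $\Omega_v$ for all $v\in T$. The line $L$ through $P$ and $Q$ misses $Z_k$. Its closure in $\PP^N_O$ therefore meets $Z$ above finitely many places only. Let $T'$ be the set of those which are not in $T$. We have $P\in\Omega_v$ for $v\in T'$.

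Now take a $k$-point of $L\cap U$ close to $P$ at the places of $S\cup T'$ and close to $Q$ at the places of $T$. At every other place its reduction lies outside $Z$. So it belongs to all the $\Omega_v$.
\end{proof}

\section{Sums of two bihomogeneous forms}

Fix integers $m\geq d\geq 3$ and put $e=d-1$. Let $k$ be a number field, or a global function field whose characteristic does not divide $d(d-2)$.

Let $\cB$ be the affine space of forms $B(x,y)$ of degree $e$ in $x=(x_1,\dots,x_m)$ and of degree $1$ in $y=(y_1,\dots,y_m)$. Set
$$C(x,y)=\sum_{i=1}^m x_iy_i^{e},\qquad f_B=B+C.$$
Thus $f_B$ is a form of degree $d$ in $2m$ variables. With a third vector $u=(u_1,\dots,u_m)$, write
\begin{equation}\label{expansion}
B(x+su,y)=\sum_{j=0}^{e}c_j(x,y,u)\,s^j .
\end{equation}
The polynomial $c_j$ is homogeneous of degrees $e-j$, $1$, $j$ in $x$, $y$, $u$ respectively.

Let $K$ be a field. We call $B\in\cB(K)$ \emph{admissible over $K$} if, for all nonzero $x,y\in K^m$, the equations in $u$
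\begin{equation}\label{system}
c_2(x,y,u)=\dots=c_e(x,y,u)=0
\end{equation}
have a nonsingular solution $u\in K^m$ with $x$ and $u$ linearly independent. This property does not change when $B$ is multiplied by a nonzero scalar.

For a polynomial $g\in k[z_1,\dots,z_l]$, with $l\geq 0$, let $V_{B,g}\subset \A^{2m+l}_k$ be the smooth locus of the hypersurface
$$f_B(x,y)=g(z).$$

\begin{prop}\label{newton}
There is a nonempty Zariski open set $\cB^\circ\subset\cB_k$ such that the following holds for every $B\in \cB^\circ(k)$.

(i) The partial derivatives of $f_B$ have no common zero over $\overline k$ other than the origin.

(ii) If $B$ is admissible over $k_v$ for all $v$ outside a set $S$ of places, then $V_{B,g}$ satisfies weak approximation off $S$, for every $g$.
\end{prop}

\begin{proof}
Condition (i) is open. It holds for $B=\sum x_i^ey_i$. Indeed, the derivatives of $x_i^ey_i+x_iy_i^e$ are $y_i(ex_i^{e-1}+y_i^{e-1})$ and $x_i(x_i^{e-1}+ey_i^{e-1})$, and $e^2-1=d(d-2)$ is nonzero in $k$.

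Let $\Theta\subset \A^{3m}$ be the set of $(x,y,u)$ such that $y\neq 0$ and $x,u$ are linearly independent. Let $I_B\subset\Theta$ be defined by \eqref{system}. Since $C$ is linear in $x$, on $I_B$ we have
\begin{equation}\label{linear}
f_B(x+su,y)=f_B(x,y)+s\Delta,\qquad \text{where } \Delta=c_1(x,y,u)+C(u,y).
\end{equation}
Let $E_B\subset I_B$ be the closed set where either $\Delta=0$, or the $e-1$ linear forms $c_2(x,\cdot,u),\dots,c_e(x,\cdot,u)$ are linearly dependent.

We first bound $E_B$ for general $B$. Fix $(x,y,u)\in\Theta$. As $B$ varies, the $e+1$ linear forms $c_0(x,\cdot,u),\dots,c_e(x,\cdot,u)$ can be prescribed arbitrarily, as one sees by taking $x$ and $u$ as basis vectors. Hence the sets
$$\mathcal I=\{(B,p): p\in I_B\},\qquad \mathcal I_0=\{(B,p)\in\mathcal I: f_B(p)=0\}$$
are affine bundles over $\Theta$. They are irreducible, of dimensions $\dim\cB+3m-e+1$ and $\dim\cB+3m-e$. Since $m\geq e$, we can choose $c_2,\dots,c_e$ to be independent linear forms vanishing at $y$, and give $c_0$ and $c_1$ any values at $y$. So the condition $p\in E_B$ defines a proper closed subset of $\mathcal I$ and also of $\mathcal I_0$.

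We take for $\cB^\circ$ a nonempty open set on which (i) holds and on which
$$\dim E_B\leq 3m-e,\qquad \dim \big(E_B\cap\{f_B=0\}\big)\leq 3m-e-1.$$
The maps $(x,y,u)\mapsto(\lambda x,\lambda y,u)$ preserve $E_B$ and multiply $f_B$ by $\lambda^d$. The geometric fibres of $f_B:E_B\to\A^1$ over nonzero points are therefore isomorphic to each other. It follows that \emph{all fibres of $f_B:E_B\to \A^1$ have dimension at most $3m-e-1$.}

Let us prove (ii). The variety $I_B\setminus E_B$ is open in a vector bundle, with fibre coordinate $y$, over an open subset of the space of pairs $(x,u)$. Thus
$$Y=(I_B\setminus E_B)\times\A^l$$
is smooth and $k$-rational, if nonempty. By \eqref{linear}, the morphism
$$\phi:Y\to\A^{2m+l},\qquad \phi(x,y,u,z)=\Big(x-\frac{f_B(x,y)-g(z)}{\Delta}\,u,\ y,\ z\Big)$$
takes its values in the hypersurface $f_B=g$. In view of Lemma \ref{standard}(ii), it suffices to show that, for $v\notin S$, every point $P=(x,y,z)$ of $V_{B,g}(k_v)$ is a limit of points of $\phi(Y(k_v))$.

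By Lemma \ref{standard}(i), we may assume $x\neq 0$ and $y\neq 0$. Admissibility gives a nonsingular solution $u\in k_v^m$ of \eqref{system} with $(x,y,u)\in\Theta$. Let $W\subset I_B\times\A^l$ be defined by $f_B(x,y)=g(z)$. By the Jacobian criterion, $W$ is smooth at $(x,y,u,z)$, of dimension
$$(2m+l-1)+(m-e+1)=3m+l-e.$$
By the bound on the fibres, $W\cap(E_B\times\A^l)$ has dimension at most $3m+l-e-1$. So $(x,y,u,z)$ is a limit of $k_v$-points of $W\cap Y$. On $W\cap Y$ the map $\phi$ simply forgets $u$. The images of these points therefore tend to $P$.
\end{proof}

It remains to produce admissible forms. Put
$$M=m-1,\qquad t=m-d=M-e.$$
By a \emph{system} we mean a tuple $h=(h_2,\dots,h_e)$, where $h_j$ is a form of degree $j$ in $M$ variables. Let $\cS$ be the affine space of systems. Call $h$ \emph{degenerate} if its locus of singular zeros in $\PP^{M-1}$ has dimension at least $t-1$. This is a closed condition. When $t\geq 2$, Proposition \ref{LW} applies to nondegenerate systems.

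Let $x,y\in K^m$ with $x_i\neq 0$ and $y\neq 0$. Restricting \eqref{system} to the hyperplane $u_i=0$ defines a linear map
$$\rho_{x,y,i}:\cB(K)\to\cS(K).$$

\begin{lem}\label{onto}
Over any field $K$, the map $\rho_{x,y,i}$ is surjective. A nonsingular zero of $\rho_{x,y,i}(B)$ is a nonsingular solution of \eqref{system}, linearly independent of $x$.
\end{lem}

\begin{proof}
Write a vector of $K^m$ as $\lambda x+u$ with $u_i=0$, and choose a linear form $\ell$ with $\ell(y)=1$. A system $h$ is the image of the form $B$ defined by
$$B(\lambda x+u,y')=\ell(y')\sum_{j=2}^e\lambda^{e-j}h_j(u).$$
For the second assertion, differentials which are independent on a hyperplane are independent. Moreover, a nonsingular zero is not the origin, since all degrees are at least $2$.
\end{proof}

\begin{prop}\label{codim}
Assume $t\geq 2$. Over an algebraically closed field, the degenerate systems have codimension at least $t(t+1)/2$ in $\cS$.
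\end{prop}

\begin{proof}
Let $J$ be the set of $(h,p_1,\dots,p_t)$, where $p_1,\dots,p_t\in\PP^{M-1}$ are linearly independent singular zeros of $h$. On an irreducible variety of dimension at least $t-1$, a general $t$-tuple of points is linearly independent. So the fibre of $J$ over a degenerate system has dimension at least $t(t-1)$.

Now fix the $p_a$ and take them to be the first $t$ coordinate points. The $1$-jet of $h$ at $p_a$ consists of $e-1$ values and a matrix of size $(e-1)\times(M-1)$. The point $p_a$ is a singular zero when the values vanish and the matrix has rank less than $e-1$. In the space of such jets, this condition has codimension
$$(e-1)+(M-e+1)=M.$$
The $1$-jet of $h_j$ at $p_a$ is the list of coefficients of the monomials $u_a^{j-1}u_b$, $1\leq b\leq M$. For $j\geq 3$, distinct pairs $(a,b)$ give distinct monomials. For $j=2$ there are exactly $\binom t2$ coincidences. Hence the image of $\cS$ in the product of the $t$ jet spaces is a linear subspace of codimension $\binom t2$. The fibre of $J$ over $(p_1,\dots,p_t)$ thus has codimension at least $tM-\binom t2$ in $\cS$, and
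$$\dim J\leq \dim\cS+t(M-1)-tM+\binom t2 .$$
The degenerate systems therefore have codimension at least $t(t-1)+t-\binom t2=t(t+1)/2$.
\end{proof}

\begin{theo}\label{almostall}
Assume $m\geq(1+\sqrt{d+1})^2$.

(i) There exist a ring $O$ of $S_0$-integers of $k$ and a closed set $Z\subset\PP(\cB)_O$, with $Z_k$ of codimension at least $2$, having the following properties. For $v\notin S_0$, any point of $\PP(\cB)(k_v)$ whose reduction lies outside $Z$ is admissible over $k_v$. For $K\supset k$ algebraically closed, any $K$-point outside $Z$ is admissible over $K$.

(ii) For every $k$-point $B$ of a suitable nonempty Zariski open subset of $\cB_k$, there is a finite set of places off which all the varieties $V_{B,g}$ satisfy weak approximation.
\end{theo}

\begin{proof}
The hypothesis gives $t\geq 2\sqrt m$, so $t(t+1)/2\geq 2m$. Let $S_0$ be a nonempty finite set containing the archimedean places, and the places whose residue field is too small for Proposition \ref{LW}. For each $i$, consider the locally closed subset
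$$Y_i\subset \big(\PP(\cB)\times\PP^{m-1}\times\PP^{m-1}\big)_O$$
of triples $(B,x,y)$ such that $x_i\neq 0$ and $\rho_{x,y,i}(B)$ is degenerate. By Lemma \ref{onto} and Proposition \ref{codim}, its generic fibre has codimension at least $2m$. Let $Z$ be the closure of the union of the images of the $Y_i$ in $\PP(\cB)_O$. Then $Z_k$ has codimension at least $2m-2(m-1)=2$.

Let $K$ be algebraically closed, or the residue field at a place $v\notin S_0$. By Proposition \ref{LW} and Lemma \ref{onto}, any $K$-point outside $Z$ is admissible over $K$. Finally, a $v$-integral form with admissible reduction is admissible over $k_v$: scale $x$ and $y$ to be primitive integral vectors, and lift $u$ by Hensel's lemma. This proves (i).

A $k$-point outside $Z_k$ reduces into $Z$ at finitely many places only. So (ii) follows from Proposition \ref{newton}.
\end{proof}

\begin{rema}
The projective hypersurface $f_B=0$ contains the disjoint linear spaces $x=0$ and $y=0$. For $d=3$, it is classical that this forces rationality. In general, a line joining the two spaces meets the hypersurface in $d-2$ further points. We use instead lines with contact of order $d-1$ at the point $(u,0)$. We know of no rational choice of $u$ in terms of $(x,y)$ when $d\geq 4$, which is why local solubility has to be examined.
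\end{rema}

To remove the finite set of places in Theorem \ref{almostall}, we need an estimate valid over every finite field, however small.

\begin{prop}\label{random}
Let $r\geq 1$ be an integer with $M\geq d+4r+6$. For every prime power $q$, the proportion of systems in $\cS(\F_q)$ having no nonsingular zero over $\F_q$ is at most $q^{-2r^2}$.
\end{prop}

\begin{proof}
Put $\nu=2r+5$. Among the $M$ variables, single out $d+4r+6$ and call them
$$\xi_0,\dots,\xi_e,\qquad \eta_0,\dots,\eta_\nu,\qquad \zeta_1,\zeta_1',\dots,\zeta_r,\zeta_r'.$$
Write
$$h_j=h_j^0+\sum_{a=1}^r\sum_{i=0}^{\nu}\eta_i\,\big(\zeta_a\,g_{a,i,j}(\xi)+\zeta_a'\,g'_{a,i,j}(\xi)\big).$$
Here $g_{a,i,j}$ and $g'_{a,i,j}$ are forms of degree $j-2$ in $\xi_0,\dots,\xi_e$, and $h_j^0$ collects all other monomials. It suffices to prove the bound when the $h_j^0$ are fixed and the $g_{a,i,j}$, $g'_{a,i,j}$ are independent and uniformly distributed.

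For $1\leq a\leq r$, let $P_a$ be the set of $\F_q$-points with $\xi_0=\eta_0=\zeta_a=1$, with arbitrary coordinates $\xi=(\xi_1,\dots,\xi_e)$ and $\eta=(\eta_1,\dots,\eta_\nu)$, and with all other coordinates zero. It has $q^{e+\nu}$ elements. For $p\in P_a$, let $A_p$ be the event that all the $h_j$ vanish at $p$ and that the $e-1$ vectors
$$D_j(p)=\Big(\frac{\partial h_j}{\partial \xi_1},\dots,\frac{\partial h_j}{\partial \xi_e},\frac{\partial h_j}{\partial \zeta_a'}\Big)(p)\in\F_q^{e+1}$$
are linearly independent. If $A_p$ occurs, $p$ is a nonsingular zero. Let $N_a$ be the number of $p\in P_a$ for which $A_p$ occurs. It depends only on the random forms with first index $a$. So $N_1,\dots,N_r$ are independent, and it is enough to show that
\begin{equation}\label{onetrial}
\Pr(N_a=0)\leq q^{-2r}.
\end{equation}

Fix $a$. For $\eta\in\F_q^\nu$, with $\xi_0=\eta_0=1$, put
$$G_{j,\eta}=\sum_{i=0}^\nu\eta_i\,g_{a,i,j},\qquad G'_{j,\eta}=\sum_{i=0}^\nu\eta_i\,g'_{a,i,j}.$$
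For fixed $\eta$, these are independent, uniformly distributed polynomials of degree at most $j-2$ in $\xi_1,\dots,\xi_e$. At $p=(\xi,\eta)$, the value $h_j(p)$ and the vector $D_j(p)$ are equal, up to fixed translations, to
$$G_{j,\eta}(\xi)\qquad\text{and}\qquad \big(\nabla G_{j,\eta}(\xi),\,G'_{j,\eta}(\xi)\big).$$

Consequently the values $h_j(p)$ and the vectors $D_j(p)$ are mutually independent, and the values are uniform. The last coordinate of $D_2(p)$ is uniform. For $j\geq 3$, the whole vector $D_j(p)$ is uniform. Hence
$$\Pr(A_p)\geq q^{1-e}(1-q^{-1})\prod_{j=3}^e\big(1-q^{j-e-3}\big)\geq \tfrac14\,q^{1-e}.$$
The expectation $\mu$ of $N_a$ thus satisfies $\mu\geq q^{\nu+1}/4$.

Consider distinct points $p=(\xi,\eta)$ and $\tilde p=(\tilde\xi,\tilde\eta)$ of $P_a$. If $\eta\neq\tilde\eta$, the vectors $(1,\eta)$ and $(1,\tilde\eta)$ are linearly independent. The family $(G_{j,\eta},G'_{j,\eta})_j$ is then independent of the family $(G_{j,\tilde\eta},G'_{j,\tilde\eta})_j$, so $A_p$ and $A_{\tilde p}$ are independent.

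If $\eta=\tilde\eta$, then $\xi\neq\tilde\xi$. There is a quadratic polynomial with zero $1$-jet at $\xi$ and nonzero value at $\tilde\xi$. So, conditionally on all the $h_j(p)$ and $D_j(p)$, the values $h_j(\tilde p)$ with $4\leq j\leq e$ are independent and uniform. This gives
$$\Pr(A_p\cap A_{\tilde p})\leq q^{3-e}\Pr(A_p),$$
an inequality which is trivially true when $e\leq 3$. For each $p$ there are fewer than $q^e$ such points $\tilde p$.

The variance of $N_a$ is therefore at most $(1+q^3)\mu$. Chebyshev's inequality yields
$$\Pr(N_a=0)\leq \frac{1+q^3}{\mu}\leq \frac{4(1+q^3)}{q^{\nu+1}}\leq q^{5-\nu},$$
which is \eqref{onetrial}.
\end{proof}

\begin{prop}\label{local}
Let $v$ be a place of $k$. The set $\Omega_v\subset\PP(\cB)(k_v)$ of forms admissible over $k_v$ is open. It is nonempty in each of the following cases:

(i) $v$ is not real and $m\geq(2+\sqrt{d+15})^2$;

(ii) $v$ is real, $m$ is even and $m\geq 2(1+\sqrt{d+1})^2$.
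\end{prop}

\begin{proof}
By the implicit function theorem, a nonsingular solution of \eqref{system} persists when $(B,x,y)$ is perturbed. As $\PP^{m-1}(k_v)\times\PP^{m-1}(k_v)$ is compact, $\Omega_v$ is open.

(i) For $v$ complex, apply Theorem \ref{almostall}(i). Let $v$ be finite, with residue field $\F_q$, and put $r=\lceil\sqrt m\,\rceil$. The hypothesis gives $m\geq d+4\sqrt m+11$, hence $M\geq d+4r+6$.

Fix $(x,y)\in\PP^{m-1}(\F_q)\times\PP^{m-1}(\F_q)$ and an index $i$ with $x_i\neq 0$. By Lemma \ref{onto} and Proposition \ref{random}, the proportion of $B\in\cB(\F_q)$ for which $\rho_{x,y,i}(B)$ has no nonsingular zero over $\F_q$ is at most $q^{-2r^2}\leq q^{-2m}$. There are fewer than $q^{2m}$ pairs $(x,y)$. So some $B$ is admissible over $\F_q$. By Hensel's lemma, any integral lift of $B$ is admissible over $k_v$.

(ii) Write $m=2m'$ and identify $\R^m$ with $\C^{m'}$. Theorem \ref{almostall}(i), applied with $m'$ in place of $m$, gives a form $\widetilde B$ on $\C^{m'}\times\C^{m'}$ which is admissible over $\C$. Let $B$ be its real part. The coefficients in \eqref{expansion} satisfy $c_j=\operatorname{Re}\tilde c_j$.

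Given nonzero $x$ and $y$, choose a nonsingular solution $u$ of $\tilde c_2=\dots=\tilde c_e=0$, linearly independent of $x$ over $\C$. It also solves $c_2=\dots=c_e=0$. The real parts of $\C$-independent complex linear forms are $\R$-independent, so this solution is nonsingular. Thus $B$ is admissible over $\R$.
\end{proof}

\begin{theo}\label{main}
Let $d\geq 3$. Let $k$ be a number field, or a global function field of characteristic not dividing $d(d-2)$. Let $m\geq(2+\sqrt{d+15})^2$ be an integer.

(i) There is a nonsingular form $f$ over $k$, of degree $d$ in $2m$ variables, with the following property. For every polynomial $g$ over $k$ in separate variables, the smooth locus of $f=g$ satisfies weak approximation off the real places.

(ii) If moreover $m$ is even and $m\geq 2(1+\sqrt{d+1})^2$, one can choose $f$ so that all these varieties satisfy weak approximation.
\end{theo}

\begin{proof}
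Take the sets $\Omega_v$ of Proposition \ref{local}. In case (i), replace $\Omega_v$ by $\PP(\cB)(k_v)$ at the real places. These sets are open and nonempty. Together with the set $Z$ of Theorem \ref{almostall}(i), they satisfy the hypotheses of Proposition \ref{sieve}.

There is thus a $k$-point of $\PP(\cB)$ which lies in every $\Omega_v$ and in the image of $\cB^\circ\setminus\{0\}$, a nonempty Zariski open set. Since $k$ is infinite, this point is represented by some $B\in\cB^\circ(k)$. Proposition \ref{newton} shows that $f=f_B$ has the required properties.
\end{proof}

\begin{cor}
Let $k$ and $d$ be as in Theorem \ref{main}. Assume that $n\geq 4d+8\sqrt d+60$, or that $k$ has no real place and $n\geq 2d+8\sqrt d+60$. Then there is a smooth hypersurface $X\subset\PP^n_k$ of degree $d$ which has rational points and satisfies weak approximation.
\end{cor}

\begin{proof}
For $d\geq 3$ one has
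$$(2+\sqrt{d+15})^2<d+4\sqrt d+29.1,\qquad 2(1+\sqrt{d+1})^2<2d+4\sqrt d+5.1 .$$
Let $m$ be the least integer allowed in Theorem \ref{main}, in part (i) if $k$ has no real place and in part (ii) otherwise. Then $l=n+1-2m\geq 0$. Define $X$ by
$$f_B(x,y)=z_1^d+\dots+z_l^d .$$
It is smooth, and contains the linear space $y=z=0$. Its punctured affine cone satisfies weak approximation, and the $k_v$-points of this cone map onto $X(k_v)$ for every $v$.
\end{proof}

\begin{rema}
Any nonsingular form of degree $d$ may replace $z_1^d+\dots+z_l^d$. Thus every smooth hypersurface of degree $d$ over $k$ is a linear section, of codimension $O(d)$, of a smooth hypersurface which has rational points and satisfies weak approximation.

The construction needs about $d$ variables $u$ to solve \eqref{system} locally, and about $d$ variables $y$ to solve it globally. It therefore cannot go much below $n=2d$. Is there, for every $n\geq d\geq 4$, a smooth hypersurface of degree $d$ in $\PP^n_\Q$ which has rational points and satisfies weak approximation?
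\end{rema}

\begin{thebibliography}{BBPZ}

\bibitem[Bi]{Bi} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

\bibitem[BDL]{BDL} B. J. Birch, H. Davenport and D. J. Lewis, \emph{The addition of norm forms}, Mathematika \textbf{9} (1962), 75--82.

\bibitem[BBPZ]{BBPZ} C. B\"ohning, H.-C. Graf von Bothmer, A. Pirutka and Z. Zhang, \emph{Stable irrationality of quartic hypersurfaces}, arXiv:2611.15702.

\bibitem[BLS]{BLS} T. Browning, P. Le Boudec and W. Sawin, \emph{The Hasse principle for random Fano hypersurfaces}, Ann. of Math. \textbf{197} (2023), 1115--1203.

\bibitem[BD]{BD} J. Br\"udern and R. Dietmann, \emph{Random Diophantine equations, I}, Adv. Math. \textbf{256} (2014), 18--45.

\bibitem[BW]{BW} J. Br\"udern and T. D. Wooley, \emph{On Waring's problem for larger powers}, J. reine angew. Math. \textbf{805} (2023), 115--142.

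\bibitem[Ch]{Ch} R. Cheng, \emph{Unirationality of hypersurfaces via highly tangent lines}, preprint, 2025.

\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene, \emph{Points rationnels sur les fibrations}, in Higher dimensional varieties and rational points (Budapest, 2001), Bolyai Soc. Math. Stud. \textbf{12}, Springer, 2003, 171--221.

\bibitem[E]{E} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem[FL]{FL} E. Fiammengo and M. L\"uders, \emph{Stably $\mathbb A^1$-connected varieties that are not $\mathbb A^1$-connected}, arXiv:2612.25123.

\bibitem[H]{H} J. Hotchkiss, \emph{The rationality problem for hypersurfaces of degree at least five}, arXiv:2610.10509.

\bibitem[LW]{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem[PV]{PV} B. Poonen and J. F. Voloch, \emph{Random Diophantine equations}, with appendices by J.-L. Colliot-Th\'el\`ene and N. M. Katz, Progr. Math. \textbf{226}, Birkh\"auser, 2004, 175--184.

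\bibitem[SS]{SS} D. Schindler and A. Skorobogatov, \emph{Norms as products of linear polynomials}, J. London Math. Soc. \textbf{89} (2014), 559--580.

\bibitem[Se]{Se} B. Segre, \emph{Variazione continua ed omotopia in geometria algebrica}, Ann. Mat. Pura Appl. \textbf{50} (1960), 149--186.

\bibitem[Sk]{Sk} C. M. Skinner, \emph{Forms over number fields and weak approximation}, Compositio Math. \textbf{106} (1997), 11--29.

\bibitem[Sko]{Sko} A. N. Skorobogatov, \emph{On the fibration method for proving the Hasse principle and weak approximation}, Progr. Math. \textbf{91}, Birkh\"auser, 1990, 205--219.

\bibitem[W]{W} T. D. Wooley, \emph{Large improvements in Waring's problem}, Ann. of Math. \textbf{135} (1992), 131--164.

\end{thebibliography}

\end{document}
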